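# A short proof of Varchenko's theorem on the Bethe vectors of a hyperplane arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varchenko attached a special vector to each point in the complement of a weighted hyperplane arrangement. He proved that its Shapovalov norm is, up to sign, the Hessian of the logarithm of the master function, and that the vectors of distinct isolated critical points are orthogonal. We prove this with the Cauchy–Binet formula and one line of algebra. The pairing of the vectors at $x$ and $y$ is the determinant of a matrix that kills $y-x$ when both points are critical. The critical points need not be isolated. We also give a self-contained proof of the corresponding theorem for the Gaudin model.

## 1. The theorem

Consider a finite arrangement of hyperplanes $H_j=\{f_j=0\}$, $j\in J$, in $\mathbb C^k$, where
$$f_j(t)=b_j^0+b_j^{\mathsf T}t,\qquad b_j^0\in\mathbb C,\quad b_j\in\mathbb C^k .$$
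Assume that the arrangement has a vertex, so that the $b_j$ span $\mathbb C^k$. Let $U$ be its complement. Fix arbitrary exponents $a_j\in\mathbb C$. The *master function* is $\Phi=\prod_j f_j^{a_j}$. Put
$$G(t)=\nabla\ln\Phi(t)=\sum_j\frac{a_jb_j}{f_j(t)},\qquad 
\operatorname{Hess}(t)=\det\Big(\frac{\partial^2\ln\Phi}{\partial t_i\,\partial t_l}(t)\Big).$$
A point $t\in U$ is *critical* if $G(t)=0$.

We recall the definitions from [SV] and [V2, §§2–3]. Let $\theta_j=df_j/f_j$ and $\nu=\sum_j a_j\theta_j=d\ln\Phi$. The Orlik–Solomon space $\mathcal A^p$ is the complex span of the $p$-fold wedge products of the $\theta_j$. The flag space $\mathcal F^k$ is the dual of $\mathcal A^k$.

- A vector $\xi\in\mathcal F^k$ is *singular* if it annihilates $\nu\wedge\mathcal A^{k-1}$.
- The *special vector* $v(t)\in\mathcal F^k$ is evaluation at $t\in U$, that is, $\langle u\,dt_1\wedge\dots\wedge dt_k,\,v(t)\rangle=u(t)$.
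- The *Shapovalov form* is
$$S(\xi,\xi')=\sum_{I}a_I\,\langle\theta_I,\xi\rangle\,\langle\theta_I,\xi'\rangle .$$
Here $I=\{j_1,\dots,j_k\}$ runs over the $k$-element subsets of $J$, with $a_I=a_{j_1}\cdots a_{j_k}$ and $\theta_I=\theta_{j_1}\wedge\dots\wedge\theta_{j_k}$.

**Theorem 1.** *Let $x,y\in U$.*

*(i) The point $x$ is critical if and only if $v(x)$ is singular.*

*(ii) $S(v(x),v(x))=(-1)^k\operatorname{Hess}(x)$.*

*(iii) If $x$ and $y$ are distinct critical points, then $S(v(x),v(y))=0$.*

This is the main result of [V2] (Theorem 3.1), except that (iii) is stated there only for isolated critical points.

## 2. Previous proofs and what is new

**Arbitrary arrangements.** Parts (i) and (ii) already have short proofs in [V2], and ours are essentially the same. The work lies in (iii), which Varchenko proves in five steps:

1. Restrict to generic arrangements, where $\mathcal F^k$ has a standard basis.
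2. Construct an operator for every set of $k+1$ hyperplanes, and combine these operators into Hamiltonians $K_j$.
3. Check that the $K_j$ are self-adjoint.
4. Use an identity between logarithmic $(k+1)$-forms in additional variables to show that the special vectors of critical points are eigenvectors of the $K_j$.
5. Reach an arbitrary arrangement by deforming it together with its critical points. This step uses isolatedness.

The Hamiltonian approach is developed further in [V3], and the theorem is quoted in [V4], still for isolated points. It is the simplest proof for arbitrary arrangements that I know in the literature.

**A special case.** Cachazo, He and Yuan [CHY, §5] proved the analogous "KLT orthogonality" for the scattering equations on $M_{0,n}$. They exhibit four null vectors of a two-point version of the Jacobian matrix. After fixing an $SL_2\times SL_2$ gauge, they identify the KLT pairing with a minor of that matrix by comparing poles and residues. The idea of deducing orthogonality from a null vector of such a matrix is thus already in their work, and the matrix $M$ below is the analogue of theirs for an arbitrary arrangement.

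**The Gaudin model.** Orthogonality for $\mathfrak{sl}_2$ was proved in [RV]. The norm formula was proved for $\mathfrak{sl}_2$ in [V1] and for $\mathfrak{sl}_{r+1}$ in [MV]. The general case is [V2, Theorem 5.2]. It is deduced there from an equivariant form of Theorem 1 together with Theorems 5.13, 6.6 and 6.16.2 of [SV].

**What is new.**

- All five steps above are replaced by the one-line identity (2). Section 3 is the entire proof of Theorem 1, and the only result it quotes is the Cauchy–Binet formula.
- The isolatedness hypothesis is removed, both for arrangements and for the Gaudin model.
- Section 4 proves the Gaudin theorem directly from the commutation relations, without the theorems of [SV].

## 3. Proof of Theorem 1

(i) By definition, $v(x)$ is singular if and only if $\nu(x)\wedge\eta(x)=0$ for all $\eta\in\mathcal A^{k-1}$. The covectors $\theta_j(x)$ span the cotangent space at $x$, so the values $\eta(x)$ fill its $(k-1)$-st exterior power. The condition is therefore equivalent to $\nu(x)=0$.

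(ii) Let $P(t)$ be the $k\times|J|$ matrix with columns $b_j/f_j(t)$. Its maximal minors are the numbers $\langle\theta_I,v(t)\rangle$. Put
$$M(x,y)=P(x)\operatorname{diag}(a_j)\,P(y)^{\mathsf T}=\sum_j\frac{a_j\,b_jb_j^{\mathsf T}}{f_j(x)f_j(y)} .$$
The Cauchy–Binet formula gives
$$S(v(x),v(y))=\det M(x,y). \tag{1}$$
Since $-M(x,x)$ is the Jacobian matrix of $G$ at $x$, this proves (ii).

(iii) Since $b_j^{\mathsf T}(y-x)=f_j(y)-f_j(x)$, we have, for all $x,y\in U$,
$$M(x,y)\,(y-x)=\sum_j a_jb_j\Big(\frac1{f_j(x)}-\frac1{f_j(y)}\Big)=G(x)-G(y). \tag{2}$$
If $x\ne y$ are critical, then $M(x,y)$ kills the nonzero vector $y-x$. Hence the determinant in (1) vanishes. $\qquad\blacksquare$

## 4. The Gaudin model

### 4.1. Statement

Let $\mathfrak g$ be a simple Lie algebra, or more generally a symmetrizable Kac–Moody algebra, with simple roots $\alpha_1,\dots,\alpha_r$ and invariant form $(\,,)$. Normalize the generators so that
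$$[E_d,F_{d'}]=\delta_{dd'}h_d,\qquad \mu(h_d)=(\mu,\alpha_d)\quad\text{for every weight }\mu .$$
For $s=1,\dots,n$, let $V_s$ be a highest weight module with highest weight $\Lambda_s$ and highest weight vector $v_s$. Its Shapovalov form $S_s$ is the symmetric form with $S_s(v_s,v_s)=1$ for which $E_d$ is adjoint to $F_d$. Put $V=\bigotimes_s V_s$ and $S_V=\bigotimes_s S_s$.

Fix distinct $z_1,\dots,z_n\in\mathbb C$ and a map $c$ from $[k]=\{1,\dots,k\}$ to $\{1,\dots,r\}$. We call $i\in[k]$ a *letter* of *colour* $c(i)$, and we call the elements of $R=\{k+1,\dots,k+n\}$ *anchors*. For every point $t\in\mathbb C^k$ we set $t_{k+s}=z_s$. Define
$$\beta_i=-\alpha_{c(i)}\ \ (i\in[k]),\qquad \beta_{k+s}=\Lambda_s,\qquad a_{iq}=(\beta_i,\beta_q).$$
Up to a factor independent of $t$, the Gaudin master function is
$$\Phi(t)=\prod_{i\in[k]}\ \prod_{i<q\le k+n}(t_i-t_q)^{a_{iq}},
\qquad\text{so}\qquad G_i(t)=\sum_{q\ne i}\frac{a_{iq}}{t_i-t_q}.$$
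From now on $U$ and $M$ refer to this arrangement, including its hyperplanes of exponent zero.

Let $\Sigma$ be the group of colour-preserving permutations of $[k]$, and write $t^\sigma=(t_{\sigma(1)},\dots,t_{\sigma(k)})$. This group acts freely on $U$ and preserves the critical set.

A *word* on $K\subset[k]$ is a placement of the elements of $K\cup R$, each used once, in $n$ ordered rows, with row $s$ ending in the anchor $k+s$. For a word $w$, write $i<_w q$ if $i$ and $q$ are in the same row and $i$ is to the left of $q$. Write $w\setminus i$ for the word with the letter $i$ deleted. If $i^+$ denotes the right neighbour of $i$, put
$$\pi_w(t)=\prod_{i\in K}\frac1{t_i-t_{i^+}} .$$
To a row $(i_1,\dots,i_m,k+s)$ attach the vector $F_{c(i_1)}\cdots F_{c(i_m)}v_s$. Let $F_w\in V$ be the tensor product of these $n$ vectors, and set
$$\omega_K(t)=\sum_{w\text{ on }K}\pi_w(t)\,F_w,\qquad \omega=\omega_{[k]}.$$
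Then $\omega$ is the canonical weight function of [SV] and [V2, §5.2]. Its values at critical points are the *Bethe vectors*.

**Theorem 2.** *For all $x,y\in U$,*
$$S_V(\omega(x),\omega(y))=(-1)^k\sum_{\sigma\in\Sigma}\det M(x,y^\sigma). \tag{3}$$

**Corollary 3.** *Let $x,y\in U$ be critical points, isolated or not.*

*(a) If $x$ and $y$ lie in different $\Sigma$-orbits, then $S_V(\omega(x),\omega(y))=0$.*

*(b) $S_V(\omega(x),\omega(x))=\operatorname{Hess}(x)$.*

*(c) The vector $\omega(x)$ is singular, meaning that every $E_d$ kills it. Bethe vectors of nondegenerate critical points from distinct orbits are linearly independent.*

Corollary 3 contains [V2, Theorem 5.2].

*Normalization.* If $[E_d,F_d]$ is instead taken to be the coroot, as in [V2, §5.1], the right sides of (3) and (b) acquire the constant factor $\prod_i 2/(\alpha_{c(i)},\alpha_{c(i)})$. This factor is already visible for $k=1$, and it does not affect (a) or (c).

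### 4.2. Two identities

Let $E_d^{(s)}$ denote $E_d$ acting in the $s$-th tensor factor. Commuting it to the right until it kills $v_s$ gives
$$E^{(s)}_dF_w=\sum_{\substack{j\text{ a letter in row }s\\ c(j)=d}}\Big(-\sum_{q:\ j<_wq}a_{jq}\Big)F_{w\setminus j}. \tag{4}$$
Indeed, the vector to the right of $j$ has weight $\sum_{j<_wq}\beta_q$, and $\alpha_d=-\beta_j$.

Next, let $u$ be a word that does not contain the letter $i$, and let $q$ be any entry of $u$. Then
$$\sum_{w:\ w\setminus i=u,\ i<_wq}\pi_w(t)=\frac{\pi_u(t)}{t_i-t_q}. \tag{5}$$
To see this, let the row of $q$ begin $q_1,\dots,q_m=q$. Inserting $i$ before $q_1$ multiplies $\pi_u$ by $1/(t_i-t_{q_1})$. Inserting it between $q_{l-1}$ and $q_l$ multiplies $\pi_u$ by
$$\frac{t_{q_{l-1}}-t_{q_l}}{(t_{q_{l-1}}-t_i)(t_i-t_{q_l})}=\frac1{t_i-t_{q_l}}-\frac1{t_i-t_{q_{l-1}}}.$$
The sum of these factors telescopes to $1/(t_i-t_q)$.

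### 4.3. Proof of Theorem 2

We expand both sides of (3) over forests. A *forest* on $K$ is a map $p:K\to K\cup R$ with no cycles, and in particular no fixed points. For a word $w$ on $K$, write $p\prec w$ if $i<_wp(i)$ for all $i\in K$. Any map with this property is a forest. Put
$$a_p=\prod_{i\in K}a_{i,p(i)},\qquad \pi_p(t)=\prod_{i\in K}\frac1{t_i-t_{p(i)}}.$$

**Step 1.** *For every forest $p$ on $K$,*
$$\sum_{w:\ p\prec w}\pi_w=\pi_p. \tag{6}$$

This is clear for $K=\emptyset$. Otherwise choose a letter $i\in K$ outside the image of $p$, which exists because $p$ has no cycles. Then $p\prec w$ if and only if $p|_{K\setminus i}\prec w\setminus i$ and $i<_wp(i)$. So (6) follows from (5) by induction on $|K|$.

**Step 2.** *If $w,u$ are words on $K,L$ with $|K|=|L|$, then*
$$S_V(F_w,F_u)=\sum_\sigma\ \prod_{i\in K}\Big(-\sum_{q:\ i<_wq,\ \sigma i<_u\sigma q}a_{iq}\Big). \tag{7}$$
*Here $\sigma$ runs over the bijections $K\to L$ that preserve colours and row numbers, extended by the identity on $R$.*

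We use induction on $|K|$. Both sides equal $1$ for $K=\emptyset$. Otherwise let $i$ be a letter that comes first in some row $s$ of $w$. Then
$$S_V(F_w,F_u)=S_V\big(F_{w\setminus i},\,E^{(s)}_{c(i)}F_u\big).$$
Apply (4), apply the induction hypothesis to each $S_V(F_{w\setminus i},F_{u\setminus j})$, and extend each resulting bijection by $\sigma i=j$.

The coefficient from (4) is the $i$-th factor of (7). This is because $a_{j,\sigma q}=a_{iq}$, and $i<_wq$ holds for every other entry $q$ of row $s$. The remaining factors are unchanged by the extension, because nothing lies to the left of $i$ in $w$. This proves (7).

**Step 3.** Take $K=L=[k]$ and multiply out the product in (7), writing $p(i)$ for the index $q$ chosen in the $i$-th factor. We obtain
$$S_V(F_w,F_u)=(-1)^k\sum_{\sigma\in\Sigma}\ \ \sum_{p:\ p\prec w,\ p\prec\sigma^{-1}u}a_p ,$$
where $\sigma^{-1}u$ is $u$ with each letter $j$ renamed $\sigma^{-1}j$.

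We may sum over all of $\Sigma$ here. Indeed, $p\prec w$ forces each letter into the row of the anchor reached from it by iterating $p$. So the inner sum is empty unless $\sigma$ preserves row numbers.

Now multiply by $\pi_w(x)\pi_u(y)=\pi_w(x)\,\pi_{\sigma^{-1}u}(y^\sigma)$ and sum over $w$ and $u$. Using (6) twice gives
$$S_V(\omega(x),\omega(y))=(-1)^k\sum_{\sigma\in\Sigma}\ \sum_{p\text{ a forest on }[k]}a_p\,\pi_p(x)\,\pi_p(y^\sigma). \tag{8}$$

**Step 4.** The inner sum in (8) is $\det M(x,y^\sigma)$ by Kirchhoff's matrix-tree theorem, whose proof we recall. Let $e_1,\dots,e_k$ be the standard row vectors, and put $e_q=0$ for $q\in R$. The $i$-th row of $M(x,y)$ is
$$\sum_{q\ne i}\frac{a_{iq}}{(x_i-x_q)(y_i-y_q)}\,(e_i-e_q).$$
Expand the determinant multilinearly, choosing $q=p(i)$ in row $i$. If $p$ has a cycle, the rows $e_i-e_{p(i)}$ along that cycle sum to zero. If $p$ is a forest, the matrix with rows $e_i-e_{p(i)}$ is the identity minus a nilpotent matrix, so it has determinant $1$. Hence
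$$\det M(x,y)=\sum_{p\text{ a forest on }[k]}a_p\,\pi_p(x)\,\pi_p(y),$$
and (8) becomes (3). $\qquad\blacksquare$

*Credit.* For one row and distinct colours, the product in (7) is the KLT momentum kernel, and (3) is the identity of [CHY, Proposition 3]. That paper credits another proof to Stieberger and Taylor. See [FW] for the relation between this kernel and the Shapovalov form, and [L] for its expression as a sum over trees.

### 4.4. Proof of Corollary 3

Every $y^\sigma$ is critical. By (2), the term $\det M(x,y^\sigma)$ in (3) therefore vanishes unless $y^\sigma=x$. This proves (a). For $y=x$, only $\sigma=1$ can contribute, and it contributes $\operatorname{Hess}(x)$. This proves (b).

Summing (4) over $s$ and applying (5) gives, for every $t\in U$,
$$E_d\,\omega(t)=-\sum_{i:\ c(i)=d}G_i(t)\,\omega_{[k]\setminus i}(t).$$
So Bethe vectors are singular. By (a) and (b), those of nondegenerate critical points from distinct orbits are pairwise orthogonal and have nonzero norms. They are therefore linearly independent. $\qquad\blacksquare$

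### 4.5. Degenerate critical points

The same two formulas give a short proof of a later theorem of Varchenko [V3].

**Corollary 4.** *If $y\in U$ is an isolated critical point, possibly degenerate, then $\omega(y)\ne0$.*

*Proof.* We use a standard consequence of the transformation law for Grothendieck residues [GH, Ch. 5, §1]. Suppose a holomorphic germ $G:(\mathbb C^k,y)\to(\mathbb C^k,0)$ has an isolated zero at $y$, and $G(x)=N(x)(x-y)$ for a holomorphic matrix $N$. Then $\det N$ does not lie in the ideal $\mathcal I=(G_1,\dots,G_k)$ of the ring of germs at $y$.

By (2), we have $G(x)=-M(x,y^\sigma)(x-y^\sigma)$ for every $\sigma\in\Sigma$. Taking $\sigma=1$ shows that $\det M(x,y)\notin\mathcal I$.

For $\sigma\neq1$, multiplying by the adjugate matrix gives $(x_i-y^\sigma_i)\det M(x,y^\sigma)\in\mathcal I$ for all $i$. Some $x_i-y_i^\sigma$ is a unit at $y$, so $\det M(x,y^\sigma)\in\mathcal I$.

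By (3), the germ $x\mapsto S_V(\omega(x),\omega(y))$ is not in $\mathcal I$. In particular it is nonzero, so $\omega(y)\ne0$. $\qquad\blacksquare$
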